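\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cP}{{\cal P}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}

\begin{document}

\title{\bf Complete flavor symmetry of Yukawa couplings from
magnetic fluxes and non-Abelian Wilson lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the full symmetry of the Yukawa couplings on $T^2$ with
fractional magnetic fluxes and non-Abelian Wilson lines, in every case
where it is discrete.
Let $a,b,c$ be the three generation numbers and $d$ their greatest common divisor.
If $abc>a^2+b^2+c^2$, the linear transformations preserving the couplings
form, up to rescalings, exactly the group $(Z_d\times Z_d)\rtimes Z_N$,
with an explicit $N\in\{1,2,3,4,6\}$.
This holds for every complex structure and all Wilson lines.
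Moreover, the couplings determine the torus and the gauge background up to duality.
We also settle the case of equality and show that the bound is sharp.
\end{abstract}

\section{Introduction}

Gauge theories on magnetized tori give chiral matter in four dimensions
and explain why it comes in several generations.
Their Yukawa couplings are overlap integrals of zero-modes and can be
expressed by theta functions~\cite{CIM}.
For integer fluxes these couplings respect non-Abelian discrete groups
such as $D_4$, $\Delta(27)$ and $\Delta(54)$~\cite{ACKO1}.

Fractional fluxes become possible in the presence of non-Abelian Wilson lines.
Abe, Choi, Kobayashi and Ohki~\cite{ACKO2} computed the couplings on
such backgrounds.
They found Heisenberg groups $H_d=(Z_d\times Z_d)\rtimes Z_d$ for two
special classes of fluxes, and Abelian selection rules for the others.
The Heisenberg groups were later understood as discrete gauge symmetries~\cite{BCMRU}.
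Marchesano, Regalado and V\'azquez-Mercado~\cite{MRV} obtained $H_d$ for
arbitrary wrapping numbers, with $d$ the greatest common divisor of the
intersection numbers.
The action of the modular group on the couplings has also been worked
out~\cite{modular}.

These works construct symmetries, and so give a lower bound on the flavor group.
They do not exclude accidental symmetries, which could come from identities
among theta functions or from special values of the moduli.
The closest upper bound known to us is for three generations in each sector.
There it follows from the correspondence between $3\times3\times3$ tensors
and cubic curves~\cite{ATV,BP,BH,AOU}.

The purpose of this paper is to find the exact group for general fluxes.
For generation numbers $a,b,c$, the answer is governed by
\begin{equation}\label{eq:D}
D=abc-a^2-b^2-c^2, \qquad d={\rm g.c.d.}(a,b,c),
\end{equation}
and by one combination $\zeta$ of Wilson lines.
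We prove that for $D>0$ there is no accidental symmetry anywhere in the
moduli space, even among non-unitary transformations.
This follows from a stronger statement: every linear field redefinition
that relates the couplings of two such models is induced by a duality of
their backgrounds.
The same is true for $D=0$ and $\zeta\neq0$, a case which reduces to the known
$3\times3\times3$ one.
In all other cases, except $a=b=c=1$, the couplings have a continuous group
of linear symmetries.

Our method is to recover the torus from the Higgs directions along which
the mass matrix has the lowest rank.
It borrows two ideas.
One is the mutation of bundles~\cite{BP,ST}, which acts on tensors as the
castling transform~\cite{SK}.\footnote{
See Ref.~\cite{CN} for recent work on the algebras attached to
three-periodic helices of bundles on an elliptic curve.}
The other is to sort extensions of two stable bundles by their middle
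term~\cite{FO,Chi}.\footnote{
This space of extensions carries a Poisson bracket.
Hua and Polishchuk~\cite{HP} recovered the curve from that bracket and
studied its infinitesimal symmetries through its vanishing locus.
For line bundles, the description of a curve as a rank-one locus is
classical~\cite{EKS}.}

Section 2 sets up the models and lists the known facts that we use.
Section 3 computes the symmetries of the background.
In section 4 we reconstruct the background from its Yukawa couplings.
The classification and some examples follow in section 5, and section 6 concludes.
Appendices A and B supply an arithmetic estimate and a dimension count
needed in section 4.

\section{Magnetic fluxes and non-Abelian Wilson lines}

\subsection{Matter fields and their couplings}

Let $X=\bC/(\bZ+\tau\bZ)$ be the torus.
Consider three blocks of the gauge group with fluxes $\mu_i=m_i/n_i$,
where $n_i>0$, ${\rm g.c.d.}(n_i,m_i)=1$ and $\mu_1<\mu_2<\mu_3$.
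The non-Abelian Wilson lines of the $i$-th block are copies of
$n_i\times n_i$ clock and shift matrices.
The copies are labeled by a gauge index, which we suppress.
Arbitrary Abelian Wilson lines are allowed.

Each block defines an irreducible connection of constant central curvature,
and hence a stable holomorphic bundle $E_i$ of rank $n_i$ and degree $m_i$.
The Hermitian metric giving this connection is unique up to a constant~\cite{Don}.
The zero-mode equation is the Cauchy--Riemann equation, so the zero-modes of
the $ij$ sector, $i<j$, are the holomorphic maps $E_i\to E_j$.
Their number is $I_{ij}=n_im_j-n_jm_i$~\cite{CIM,ACKO2}.
We write
\begin{equation}
A=\Hom(E_1,E_2),\qquad B=\Hom(E_2,E_3),\qquad C=\Hom(E_1,E_3)^*,
\end{equation}
with dimensions $a=I_{12}$, $b=I_{23}$ and $c=I_{13}$.
The Yukawa coupling of $s\in A$, $t\in B$ and the conjugate of
$u\in\Hom(E_1,E_3)$ is $\int_X{\rm tr}(u^\dagger ts)$.
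Regarding $u^\dagger$ as an element $\xi$ of $C$, this is
\begin{equation}\label{eq:Y}
Y(s,t,\xi)=\xi(t\circ s).
\end{equation}
We call $M_\xi=Y(\cdot,\cdot,\xi)$ the mass matrix in the direction $\xi$.

An {\it equivalence} from $Y$ to another coupling $Y'$ is a set of three
invertible linear maps $g=(g_A,g_B,g_C)$, each taken up to a scalar, such that
\begin{equation}
Y'(g_As,g_Bt,g_C\xi)={\rm const}\times Y(s,t,\xi).
\end{equation}
Let $G(Y)$ be the group of equivalences from $Y$ to itself.
Its unitary elements also preserve the kinetic terms.
They form the flavor group of the coupling, modulo generation-independent phases.

The line bundle $\det E_i$ is specified by the sum $w_i\in X$ of the points
of its divisor.
Abelian Wilson lines move $w_i$ over all of $X$.
The charges $v_i=(n_i,m_i)$ obey $bv_1-cv_2+av_3=0$, and we define
\begin{equation}\label{eq:zeta}
\zeta=\frac bd\,w_1-\frac cd\,w_2+\frac ad\,w_3\ \in X .
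\end{equation}

\subsection{Dualities}

We work in the bounded derived category ${\cal D}(X)$ of coherent sheaves.
An object $E$ has a charge $v(E)=(n,m)$, given by its rank and degree,
and we put $\chi(v,v')=nm'-n'm$.
A semistable sheaf has the phase
$\phi=\frac1\pi\arg(n+im)\in(-\frac12,\frac12]$, and $\phi(E[1])=\phi(E)+1$.
Shifts of (semi)stable sheaves are called (semi)stable objects.
The stable objects of phase $\frac12$ are the point sheaves $\cO_z$.
By a {\it duality} we mean a $\bC$-linear exact equivalence
${\cal D}(X)\to{\cal D}(X')$, up to isomorphism.
Examples are isomorphisms of tori, tensor products with line bundles, and
T-duality (the Fourier--Mukai transform).
We use the following standard facts~\cite{Ati,Pol,Huy,ST}.

\begin{itemize}
\item[(F1)] Every object is a direct sum of semistable objects, whose phases
we call its phases.
A semistable object is an iterated extension of stable objects of the same phase.
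A stable object has a primitive charge and only scalar endomorphisms.
For each primitive charge and compatible phase, the stable objects form a
family parametrized by their determinant.
The rank and determinant identify $K_0(X)$ with $\bZ\oplus{\rm Pic}\,X$.

\item[(F2)] For semistable $E$ and $F$, $\Hom(E,F)$ vanishes unless
$0\le\phi(F)-\phi(E)\le1$.
It has dimension $\chi(v(E),v(F))$ if both inequalities are strict.
A nonzero map between stable objects of equal phase is an isomorphism.
Upper and lower bounds on phases are preserved by extensions.
The trace of the composition gives Serre duality, $\Hom(E,F)^*=\Hom(F,E[1])$.

\item[(F3)] Dualities exist only for $X\simeq X'$.
They preserve $\chi$, stability and the order of phases.
Any stable object can be mapped to $\cO_0$ by a duality.
A duality of $X$ that fixes all charges is, up to an even shift,
$E\mapsto\sigma_*E\otimes L$, where $\sigma$ is an automorphism of $X$ and
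$\deg L=0$.

\item[(F4)] For stable $E$ there is a duality ${\sf T}_E$ that sends $F$ to
the cone of the evaluation map $\Hom^\bullet(E,F)\otimes E\to F$.
It fixes $E$, and $\Phi\,{\sf T}_E\simeq{\sf T}_{\Phi(E)}\Phi$ for every
duality $\Phi$.
\end{itemize}

A {\it triple} will mean three stable objects $(E_1,E_2,E_3)$ with phases
$\phi_1<\phi_2<\phi_3<\phi_1+1$.
Every background of section 2.1 is a triple.
For any triple we have $C=\Hom(E_3,E_1[1])$ and $Y={\rm tr}(\xi\circ t\circ s)$.
By (F1), the condition $\zeta=0$ means
\begin{equation}\label{eq:K0}
\frac bd[E_1]-\frac cd[E_2]+\frac ad[E_3]=0\quad{\rm in}\ K_0(X),
\end{equation}
and in this form it applies to all triples and is invariant under dualities.
A duality with $\Phi(E_i)\simeq E_i'$ for all $i$ induces an equivalence
from $Y$ to $Y'$.
Our main task is to prove the converse.

\section{Symmetries of the background}

Let $G_0$ be the group of dualities that fix each of the bundles $E_1,E_2,E_3$.
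Its elements fix all charges.
By (F3) they are given by a map $\sigma(z)=\rho z+y$, where $\rho$ is a
rotation of the lattice, and a flat line bundle $L$, which we label by a
point $\ell\in X$.
By (F1), such a transformation fixes $E_i$ exactly when
\begin{equation}\label{eq:fix}
m_iy+n_i\ell=(1-\rho)w_i .
\end{equation}
The isomorphisms $\sigma_*E_i\otimes L\simeq E_i$ can be chosen unitary,
by uniqueness of the metric.
Hence $G_0$ acts unitarily on the zero-modes.

The integer matrix with rows $(m_i,n_i)$ has elementary divisors $1$ and $d$.
The map $X^2\to X^3$ on the left of (\ref{eq:fix}) therefore has the kernel
$Z_d\times Z_d$.
Its image is the connected two-dimensional subgroup annihilated by the
primitive vector $(b,-c,a)/d$.
So (\ref{eq:fix}) can be solved if and only if $\rho\zeta=\zeta$.
Let $Z_N$ be the group of these rotations, listed in Table~\ref{tab:N}.
If $\rho$ has order $N>1$, so does any solution $(\rho,y,\ell)$, because
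$1+\rho+\cdots+\rho^{N-1}=0$.
We obtain
\begin{equation}\label{eq:G0}
G_0=(Z_d\times Z_d)\rtimes Z_N .
\end{equation}

\begin{table}[t]
\begin{center}
\begin{tabular}{|c|c|c|}\hline
$\tau$ & $\zeta$ & $N$\\ \hline\hline
$\omega$ & $0$ & 6\\
$\omega$ & $\pm(1-\omega)/3$ & 3\\
$i$ & $0,\ (1+i)/2$ & 4\\
any & $2\zeta=0$, not listed above & 2\\
any & all other values & 1\\ \hline
\end{tabular}
\end{center}
\caption{The order $N$ of the unbroken rotation group.
Here $\omega=e^{2\pi i/3}$, and $\tau$ is taken modulo $SL(2,\bZ)$.}
\label{tab:N}
\end{table}

Next we find the representations.
The transformations with $\rho=1$ that fix $E_1$ and $E_2$ form a group
$\Gamma\simeq Z_a\times Z_a$.
The condition $\rho=1$ singles out the identity component of the group of
all $(\sigma,L)$, so it is preserved under conjugation by a duality.
We may thus take $E_2=\cO_0$.
Then $E_1$ is a bundle of rank $a$, the space $A$ is the dual of its fiber
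at $0$, and $\Gamma$ consists of the $L$ with $L^a\simeq\cO$.
It acts through isomorphisms $u_L:E_1\to E_1\otimes L$.
For $L\not\simeq L'$, the trace of $u_{L'}^{-1}u_L$ is a holomorphic section
of a nontrivial flat line bundle, and so it vanishes.
The $a^2$ operators $u_L(0)$ are therefore a basis of the $a\times a$ matrices.
It follows that $\Gamma$ acts faithfully on $\bP(A)$ and irreducibly on $A$,
and that its two generators commute up to a primitive $a$-th root of unity.

The generators of $Z_d\times Z_d\subset\Gamma$ are the $(a/d)$-th powers of
those of $\Gamma$.
Their commutator on $A$ has order
\begin{equation}\label{eq:irrep}
d\,/\,{\rm g.c.d.}(d,a/d),
\end{equation}
which is also the dimension of the irreducible multiplets in $A$.
The same holds for $B$ and $C$.
Since $a/d$, $b/d$ and $c/d$ have no common factor, the commutator has
order $d$ on $A\oplus B\oplus C$.
The lifts of the two generators that preserve $Y$ can be rescaled to have
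order $d$, and they then generate $H_d$.
This agrees with Ref.~\cite{MRV}.

Finally, suppose that $a\ge3$ and that $(\sigma,L)$ fixes $E_1,E_2$ and acts
trivially on $\bP(A)$.
It commutes with $\Gamma$, because $\Gamma$ acts faithfully.
So $\rho$ fixes $a^2\ge9$ points of $X$.
A nontrivial rotation has at most four fixed points, hence $\rho=1$ and
$(\sigma,L)$ is the identity of $\Gamma$.
Thus {\it a symmetry of two blocks is determined by its action on the sector
between them, if that sector has at least three generations.}

\section{Yukawa couplings}

Throughout this section we assume $D\ge0$.
Then $abc>2bc$ gives $a\ge3$, and likewise $b,c\ge3$.
We also have $c<ab$.

\subsection{Reduction of the generation numbers}

We use two operations on triples.
The first is the rotation $(E_1,E_2,E_3)\to(E_2,E_3,E_1[1])$.
It permutes the three arguments of $Y$ cyclically, up to a sign.

The second is the mutation.
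Define $K={\sf T}_{E_2}(E_3)[-1]$, so that there is an exact triangle
\begin{equation}\label{eq:mut}
K\to B\otimes E_2\to E_3\to K[1].
\end{equation}
By (F3) and (F4), $K$ is stable and its phase lies in $(\phi_2-1,\phi_2)$,
as does $\phi_1$.
Since $\chi(v_1,v(K))=ab-c>0$, we have $\phi_1<\phi(K)$.
Hence $(K,E_2,E_1[1])$ is a triple, with generation numbers $(b,a,ab-c)$.
Applying $\Hom(E_1,\cdot)$ to (\ref{eq:mut}) gives the exact sequence
\begin{equation}\label{eq:R}
0\to R\to A\otimes B\to C^*\to0,\qquad R=\Hom(E_1,K).
\end{equation}
Applying $\Hom(\cdot,E_2)$ gives an injection $B^*\to\Hom(K,E_2)$, which is
bijective since both spaces have dimension $b$.
So the new sectors are $B^*$, $A^*$ and $R$, and the new coupling is the
natural pairing of $R\subset A\otimes B$ with $A^*\otimes B^*$.

Now take two triples with the same generation numbers and mutate both.
Before and after the mutation, an equivalence of their couplings is the same
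thing as a pair $(g_A,g_B)$ with $(g_A\otimes g_B)R=R'$.
By (F4), a duality relates the original triples if and only if it relates the
mutated ones.
It carries the triangle (\ref{eq:mut}) to the primed one, so it induces the
same pair $(g_A,g_B)$ in both descriptions.
Therefore neither operation affects the question whether every equivalence
comes from a duality.
Both operations also preserve $D$, $d$ and the condition (\ref{eq:K0}),
the last because $[K]=b[E_2]-[E_3]$.

It is useful to encode the charges in an interval.
Put $h(v)=\chi(v_2,v)$, and choose an integral linear function $e(v)$ with
$e(v_2)=-1$.
Then $(h,e)$ are coordinates on the charge lattice, and $\chi(v,v')=he'-h'e$.
For phases in $(\phi_2,\phi_2+1)$ we have $h>0$, and $x=e/h$ increases with
the phase.
The phases from $\phi_3$ to $\phi_1+1$ correspond to the closed interval
\begin{equation}
J=[\,x(v_3),\,x(-v_1)\,],\qquad |J|=\frac{c}{ab}.
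\end{equation}
It is defined up to an integer shift, and its endpoints have the denominators
$b$ and $a$ in lowest terms.
The mutation replaces $J$ by $[\,x(-v_1),\,x(v_3)+1\,]$.

Rotate the triple until $c$ is the largest number, and mutate if $c>ab/2$.
This lowers $a+b+c$, so after finitely many steps we reach
\begin{equation}\label{eq:red1}
\max(a,b)\le c\le ab/2 .
\end{equation}
If $c=ab/2$, one more mutation preserves (\ref{eq:red1}), and one of the two
intervals contains an integer.
So we can also arrange that
\begin{equation}\label{eq:red2}
J\ \mbox{contains an integer if}\ |J|=1/2 .
\end{equation}
We call a triple {\it reduced} if it obeys (\ref{eq:red1}) and (\ref{eq:red2}).
In the range (\ref{eq:red1}), $D$ is strictly increasing in $c$.
For $3\le a\le b$ this gives
\begin{equation}\label{eq:Dbound}
D\ge(a-2)b^2-a^2\ge(a-3)a^2\ge0 .
\end{equation}
In particular, a reduced triple with $D=0$ has $(a,b,c)=(3,3,3)$.

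\subsection{Higgs directions localized at a point}

Consider a triple obeying (\ref{eq:red1}), and let $r$ be the smallest
denominator of a fraction in $J$.
In Appendix A we show that, for integers $j$ and $h\ge1$,
\begin{equation}\label{eq:farey}
\left[\frac jh,\frac{j+1}h\right]\ \mbox{contains a fraction with denominator at most}\
\lceil h/2\rceil .
\end{equation}
Since $|J|\ge1/\min(a,b)$, the interval $J$ contains such an interval with
$h=\min(a,b)$, starting from one of its endpoints.
Hence $r<\min(a,b)$, and a fraction with denominator $r$ lies in the interior of $J$.
It is unique.
For $r=1$ this follows from $|J|\le\frac12$.
For $r\ge2$, a second one would give a smaller denominator by (\ref{eq:farey}).

Let $f$ be the primitive charge with $h(f)=r$ that represents this fraction.
Apply a duality that turns the stable objects with charge $f$ and phase in
$(\phi_3,\phi_1+1)$ into the point sheaves.
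The $E_i$ then become stable bundles, of ranks
\begin{equation}\label{eq:ranks}
n_1=\chi(f,-v_1),\qquad n_2=r,\qquad n_3=\chi(v_3,f).
\end{equation}
We stay in this frame for the rest of the section.

Let $Q\ne0$ be an object with all phases in $[\phi_3,\phi_1+1]$.
Each of its stable factors has $x\in J$, and so has $h\ge r$.
Adding the charges, we find
\begin{equation}\label{eq:height}
\begin{array}{c}
x(Q)\in J,\qquad h(Q)\ge r,\\[3pt]
h(Q)=r\ \Rightarrow\ Q\simeq\cO_z\ \mbox{for some}\ z,\qquad
h(Q)<2r\ \Rightarrow\ Q\ \mbox{is stable}.
\end{array}
\end{equation}

Now choose a point $z$ and nonzero vectors $\beta\in E_1|_z$ and
$\alpha\in E_3^*|_z$.
They define the element
\begin{equation}\label{eq:iota}
\xi(u)=\alpha\big(u(z)\beta\big),\qquad u\in\Hom(E_1,E_3),
\end{equation}
of $C$.
By Serre duality, $\xi$ is the composition
$E_3\stackrel{\alpha}{\to}\cO_z\stackrel{\beta}{\to}E_1[1]$.

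Let $S$ be the kernel of $\alpha:E_3\to\cO_z$.
Split it as $S=S_+\oplus S'$, where $S_+$ has phases greater than $\phi_2$
and $S'$ has phases at most $\phi_2$.
The sheaf $E_3/S_+$ is a nonzero quotient of $E_3$, so its phases lie in
$[\phi_3,\frac12]$.
It has $h=r+h(S')\le r$.
By (\ref{eq:height}) it is a point sheaf, and hence $S'=0$.
Thus all phases of $S$ exceed $\phi_2$, and $\Hom(E_2,S[1])=0$.
This shows that $B\to\Hom(E_2,\cO_z)$ is surjective.

The dual bundles $(E_3^*,E_2^*,E_1^*)$ form a triple with the reflected
interval and the same $f$, so the argument applies to them as well.
It shows that the bundle $T$ in the extension $0\to E_1\to T\to\cO_z\to0$
defined by $\beta$ has all phases below $\phi_2$.
Together, the two arguments give that
\begin{equation}\label{eq:onto}
A\to E_2|_z,\ \ s\mapsto s(z)\beta,\qquad{\rm and}\qquad
B\to E_2^*|_z,\ \ t\mapsto\alpha\, t(z),
\end{equation}
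are both surjective.
Since $M_\xi(s,t)=\alpha\,t(z)s(z)\beta$, this mass matrix has rank exactly $r$.

In particular $\xi\ne0$, and (\ref{eq:iota}) defines a morphism
\begin{equation}
\iota:\ \cP=\bP(E_1)\times_X\bP(E_3^*)\ \to\ \bP(C),
\end{equation}
where $\bP$ denotes the space of lines.
This morphism is injective.
Indeed, the middle term $F$ of the extension
\begin{equation}\label{eq:ext}
0\to E_1\to F\to E_3\to0
\end{equation}
defined by $\xi$ is the fiber product of $T$ and $E_3$ over $\cO_z$.
So there is an exact sequence $0\to S\to F\to T\to0$, and $S$ is the
Harder--Narasimhan subbundle of $F$ that collects the phases above $\phi_2$.
Thus $[\xi]$ determines both $S\subset E_3$ and $E_1\subset T$.
These determine $z$, $[\alpha]$ and $[\beta]$.

Put ${\cal Z}=\iota(\cP)$.
Since $\cP$ is smooth and projective and $\iota$ is injective, $\cP$ is the
normalization of ${\cal Z}$.
Hence ${\cal Z}$ is irreducible of dimension $n_1+n_3-1$.
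It is not unirational, because it has a dominant rational map to $X$.

\subsection{Mass matrices of the lowest rank}

Now let $\xi\in C$ be any nonzero element, with the extension (\ref{eq:ext}).
The mass matrix is the connecting map $\Hom(E_2,E_3)\to\Hom(E_2,E_1[1])$.
Since $\Hom(E_2,E_1)=0$, its kernel is $\Hom(E_2,F)$.
Split $F=F_+\oplus F_0\oplus F_-$ into the parts with phases greater than,
equal to and less than $\phi_2$.
All these phases lie in $[\phi_1,\phi_3]$, and $v(F_0)=kv_2$ for some $k\ge0$.
Define
\begin{equation}
Q_+={\rm Cone}(F_+\to E_3),\qquad Q_-={\rm Cone}(F_+\oplus F_0\to E_3).
\end{equation}
The composition of $F\to E_3$ with $\xi$ vanishes.
So $\xi$ factors as
\begin{equation}\label{eq:factor}
E_3\to Q_+\to Q_-\to E_1[1],
\end{equation}
and $Q_\pm\ne0$.

For a summand $F'$ of $F$, the cone of $F'\to E_3$ is an extension of $F'[1]$
by $E_3$, so its phases are at least $\phi_3$.
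By the octahedral axiom it is also an extension of $E_1[1]$ by $F/F'$, so its
phases are at most $\phi_1+1$.
Thus (\ref{eq:height}) applies to $Q_\pm$.
They have the same value $h=b-h(F_+)$, and $x(Q_-)=x(Q_+)+k/h$.
By (F1) and (F2),
\begin{equation}\label{eq:rank}
{\rm rank}\,M_\xi=h-\dim\Hom(E_2,F_0)\ \ge\ h-k .
\end{equation}

If $k=0$, the rank is $h\ge r$.
Equality forces $Q_+\simeq\cO_z$, and then $[\xi]\in{\cal Z}$ by (\ref{eq:factor}).

If $k\ge1$, then $J$ contains $[x(Q_+),x(Q_-)]$.
So $k/h\le\frac12$, and (\ref{eq:farey}) gives
\begin{equation}\label{eq:chain}
r\le\lceil h/2\rceil\le h-k\le{\rm rank}\,M_\xi .
\end{equation}

We conclude that {\it $r$ is the lowest rank of a nonzero mass matrix.}
So far we have used only (\ref{eq:red1}).
In Appendix B we examine equality in (\ref{eq:chain}) for reduced triples.
Unless $D=0$ and $\zeta=0$, the directions where it holds either form a set of
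dimension less than $\dim{\cal Z}$, or lie in one irreducible unirational
variety of dimension at most $\dim{\cal Z}$.

Call a triple {\it rigid} if $D>0$, or if $D=0$ and $\zeta\ne0$.
We have obtained a description of ${\cal Z}$ in terms of the coupling alone.
{\it For a reduced rigid triple, consider the locus in $\bP(C)$ where the mass
matrix has the lowest rank.
Among its irreducible components of the largest dimension, ${\cal Z}$ is the
only one that is not unirational.}

\subsection{Reconstruction of the background}

Let $g$ be an equivalence between the couplings of two rigid triples, on
$X$ and $X'$.
Reduce the first triple, and apply the same operations to the second.
Then the second obeys (\ref{eq:red1}).
The lowest rank is preserved by $g$, so $r'=r$, and the second triple obeys
(\ref{eq:red2}) as well.
Put both triples in the frame (\ref{eq:ranks}).

By section 4.3, $g_C$ maps ${\cal Z}$ onto ${\cal Z}'$.
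It lifts to an isomorphism $\hat g:\cP\to\cP'$ of the normalizations.
The fibers of $\cP\to X$ are products of projective spaces, which have no
nonconstant map to a torus.
Applying this to $\hat g$ and its inverse, we see that $\hat g$ covers an
isomorphism $\sigma:X\to X'$.

Next we show that $\hat g$ respects the two factors of the fibers.
By (\ref{eq:onto}), the left kernel of the mass matrix at $(z,\beta,\alpha)$ is
\begin{equation}
A_{z,\beta}=\{s\in A:\ s(z)\beta=0\}.
\end{equation}
It does not depend on $\alpha$.
If $n_1\ge2$, it does depend on $\beta$ for each fixed $z$.
Otherwise it would be a fixed subspace $A_0$, and the determinant of
$A/A_0\to E_2|_z$, $s\mapsto s(z)\beta$, would be a homogeneous polynomial in
$\beta$ of degree $r\ge1$ with no nontrivial zero.
A nonconstant morphism from a projective space has finite fibers.
So, for every $n_1$, the fibers of $\cP\to\bP(E_1)$ are the connected
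components of the sets on which $z$ and the left kernel are constant.
Since $g_A$ maps left kernels to left kernels, $\hat g$ descends to an
isomorphism $\bP(E_1)\to\bP(E_1')$ over $\sigma$.
The right kernels give an isomorphism $\bP(E_3^*)\to\bP(E_3'^*)$ in the same way.

An isomorphism of projective bundles over $X$ comes from an isomorphism of the
vector bundles, after a twist by a line bundle.
We use $\sigma$ and one such twist, both of which are dualities, to arrange that
\begin{equation}
X'=X,\qquad E_1'=E_1,\qquad E_3'=E_3\otimes L,\qquad \hat g={\rm id},
\end{equation}
for some line bundle $L$.
By (\ref{eq:iota}), the pullbacks of the hyperplane bundle under $\iota$ and
$\iota'$ differ by the pullback of $L$ to $\cP$.
They are isomorphic, because $\iota'=g_C\circ\iota$ and $g_C$ is linear.
Hence $L$ is trivial, and we may take $E_3'=E_3$ and $\iota'=\iota$.

Now $g_C$ fixes every point of ${\cal Z}$.
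Being irreducible, ${\cal Z}$ lies in a single eigenspace of $g_C$.
It also spans $C$, since a map $u$ annihilated by all the functionals
(\ref{eq:iota}) is zero.
So $g_C$ is a scalar, and after a rescaling
\begin{equation}\label{eq:prod}
g_B(t)\circ g_A(s)=t\circ s\qquad\mbox{for all}\ s\in A,\ t\in B .
\end{equation}

It remains to recover $E_2$.
Consider the natural maps
\begin{equation}
A\otimes E_1\ \to\ E_2\ \to\ B^*\otimes E_3 .
\end{equation}
By (\ref{eq:onto}), the first is surjective and the second is injective.
So $E_2$ is the image of their composition, and the same holds for $E_2'$.
Equation (\ref{eq:prod}) says that $g_A$ and $g_B$ identify the two compositions.
They therefore induce an isomorphism $\psi:E_2\to E_2'$ with
$g_A(s)=\psi\circ s$ and $g_B(t)=t\circ\psi^{-1}$.
This proves that $g$ is induced by a duality.

\section{Non-Abelian discrete flavor symmetry}

We now return to the backgrounds of section 2.1 and collect the results.

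\subsection{The case with $D>0$, or $D=0$ and $\zeta\ne0$}

Apply section 4.4 to two copies of the same background.
It shows that $G_0\to G(Y)$ is surjective.
This map is injective by the last paragraph of section 3.
We arrive at our main result.

\medskip\noindent
{\it Suppose that $D>0$, or that $D=0$ and $\zeta\neq0$.
Then, for every $\tau$,
\begin{equation}\label{eq:main}
G(Y)=(Z_d\times Z_d)\rtimes Z_N ,
\end{equation}
with $N$ given in Table~\ref{tab:N}, and all its elements are unitary.
Moreover, every equivalence from $Y$ to the coupling of another background is
induced by a unique duality.}

\medskip
The other background need not be assumed rigid.
It has the same $D$, and if it were not rigid its group would be infinite by
section 5.2.

Thus the Yukawa couplings, given in arbitrary bases, determine $\tau$ up to
$SL(2,\bZ)$, and the fluxes and Wilson lines up to duality.
For all but finitely many values of $\zeta$ the flavor group is exactly $H_d$,
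up to generation-independent phases.

\subsection{The case with $D=0$ and $\zeta=0$}

By section 4.1 we may take $(a,b,c)=(3,3,3)$ without changing $G(Y)$.
Then $J=[\frac13,\frac23]$ up to a shift, and (\ref{eq:ranks}) gives the ranks
$(1,2,1)$.
After a twist, $E_1=\cO$, and (\ref{eq:K0}) says that $E_3=\det E_2$.
Hence $B=H^0(E_2^*\otimes\det E_2)=H^0(E_2)=A$, and the product of zero-modes
is the wedge product.
Its kernel $R$ contains ${\rm Sym}^2A$ and has dimension six by (\ref{eq:R}),
so the two are equal.
The map $g_A\otimes g_B$ preserves ${\rm Sym}^2A$ exactly when $g_As$ and
$g_Bs$ are parallel for all $s$, that is, when $g_A\propto g_B$.
Therefore
\begin{equation}
G(Y)=PGL(3,\bC).
\end{equation}

If the original background has $(a,b,c)=(3,3,3)$, we can say more.
The identifications $A\simeq B\simeq C$ that turn $Y$ into the determinant
commute with the projective action of $Z_3\times Z_3$.
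This action is unitary and irreducible by section 3.
By Schur's lemma the identifications are unitary up to scale.
So $Y_{ijk}\propto\epsilon_{ijk}$ in suitable orthonormal bases, and the
canonically normalized coupling has an $SU(3)$ symmetry.

\subsection{The case with $D<0$}

The group $G(Y)$ is the stabilizer of a point of $\bP^{abc-1}$ in a group of
dimension $a^2+b^2+c^2-3$.
Hence
\begin{equation}
\dim_{\bC}G(Y)\ge-D-2 .
\end{equation}

The values $D=-1,-2$ occur only for $(1,1,1)$.
To see this, order the numbers so that $a\le b\le c$.
If $a\le2$, then $-D=a^2+(b-c)^2+(2-a)bc$ is at least $4$, except for $(1,1,1)$.
Any other solution in positive integers thus has all entries at least $3$.
Take one with the smallest sum.
Since $ab-c=(a^2+b^2+D)/c>0$, the numbers $(a,b,ab-c)$ are again such a solution.
Minimality gives $c\le ab/2$, and then $D\geq0$ by (\ref{eq:Dbound}), a contradiction.

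So $G(Y)$ is continuous for $D<0$, apart from the trivial case $(1,1,1)$.
The backgrounds of section 5.1 are the only other ones for which $G(Y)$ is finite.

\subsection{Models with more blocks}

Realistic models have more than three blocks and several Yukawa couplings.
Suppose that each coupling is rigid and each block occurs in some coupling.
Suppose also that any two couplings are linked by a chain of couplings in
which neighbors share a matter sector.

A common symmetry of the couplings gives one transformation $(\sigma,L)$ for
each of them, by (\ref{eq:main}).
For two neighbors these transformations agree, by the last paragraph of section 3.
So a single $(\sigma,L)$ solves (\ref{eq:fix}) for all blocks.
Conversely, every such solution preserves all the couplings.
Up to a rescaling of each sector, the full symmetry is again
$(Z_d\times Z_d)\rtimes Z_N$.
Now $d$ is the greatest common divisor of all the $I_{ij}$, and $Z_N$ consists
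of the rotations for which the whole system (\ref{eq:fix}) is solvable.

\subsection{Illustrating examples}

First take the fluxes $(\mu_1,\mu_2,\mu_3)=(-\frac12,\frac12,\frac32)$, which
give $(a,b,c)=(4,4,8)$.
In the notation of Ref.~\cite{ACKO2} this model has $k_i=2$ and $M_i=(2,2,4)$.
It belongs to the mixed case, for which that paper obtains two $Z_2$
selection rules.
Here $D=32$ and $d=4$.
Away from the special points of Table~\ref{tab:N}, the flavor group is exactly
$H_4$, of order $64$, up to phases.
By (\ref{eq:irrep}), $A$ and $B$ are quartets and $C$ consists of four doublets.

Next take integer fluxes, so that $c=a+b$ and
\begin{equation}
D=a^2(b-2)+b^2(a-2)-2ab .
\end{equation}
This is positive for all $a,b\ge3$ except $a=b=3$, where it vanishes.
Hence (\ref{eq:main}) applies to all these models, apart from $(3,3,6)$ at $\zeta=0$.
For instance, the $(3,4,7)$ coupling has no flavor symmetry other than $Z_N$.

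Finally take the fluxes $(0,\frac32,3)$ of Ref.~\cite{ACKO2}, which give
$(3,3,3)$ and $\zeta=w_1-w_2+w_3$.
For $\tau$ not equivalent to $i$ or $\omega$, the flavor group is, up to phases,
\begin{equation}
\Delta(27)\ \ {\rm for}\ 2\zeta\ne0,\qquad
\Delta(54)\ \ {\rm for}\ 2\zeta=0,\ \zeta\ne0,\qquad
SU(3)\ \ {\rm for}\ \zeta=0 .
\end{equation}
Without Abelian Wilson lines, $\zeta$ is fixed by the determinants of the
$2\times2$ twist matrices.
The matrices written in Ref.~\cite{ACKO2} have the determinants $-1$ and $1$.
This gives a nonzero half period, in agreement with the $\Delta(54)$ found there.
If both matrices lie in $SU(2)$, then $\zeta=0$ and the coupling has the
accidental $SU(3)$.
In the Standard Model version of this example, the four quark and lepton
couplings are linked as in section 5.4.
For generic Abelian Wilson lines their common flavor group is exactly
$\Delta(27)$, up to phases.

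\section{Conclusion}

We have determined all the linear symmetries of the Yukawa couplings on a
magnetized $T^2$ with non-Abelian Wilson lines, whenever
$abc\ge a^2+b^2+c^2$.
If the inequality is strict, they all come from the background, at every point
of the moduli space, and the couplings determine the background up to duality.
In the case of equality there is one exceptional value of the Wilson line,
where the group becomes $PGL(3,\bC)$.
Below the bound the group is continuous, except for one generation in each sector.

Two questions remain open.
When $G(Y)$ is continuous, we have found its unitary subgroup only for
$(3,3,3)$.
Also, our results apply to $(T^2)^3$ when the other two tori have one zero-mode
per sector and contribute a nonzero factor to the coupling.
They do not cover generations that arise from several tori, or orbifold projections.

\appendix

\section{Fractions in an interval}

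Here we prove (\ref{eq:farey}).
Put $q=\lceil h/2\rceil$, and suppose that the interval contains no fraction
with denominator at most $q$.
Then it lies strictly between two neighbors $u/s<u'/s'$ of the Farey sequence
of order $q$.
These obey $su'-s'u=1$ and $s+s'\ge q+1$.
Write $(h,j)=\lambda(s,u)+\lambda'(s',u')$ with integers $\lambda,\lambda'$.
Then
\begin{equation}
(h,j+1)=(\lambda-s')(s,u)+(\lambda'+s)(s',u').
\end{equation}
Both endpoints lie strictly between the neighbors, so $\lambda'\ge1$ and
$\lambda-s'\ge1$.
It follows that
\begin{equation}
h\ge ss'+s+s'\ge2(s+s')-1\ge2q+1>h,
\end{equation}
which is a contradiction.

\section{Other directions of the lowest rank}

Consider a reduced triple, and suppose that $k\ge1$ and ${\rm rank}\,M_\xi=r$.
By (\ref{eq:rank}) and (\ref{eq:chain}),
\begin{equation}
r=\lceil h/2\rceil,\qquad k=\lfloor h/2\rfloor,\qquad\dim\Hom(E_2,F_0)=k .
\end{equation}
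Let $J_0=[x(Q_+),x(Q_-)]\subset J$.
It has length $k/h$, and its endpoints are multiples of $1/h$.

If $h$ is even, then $J_0=J$ and $|J|=\frac12$.
By (\ref{eq:red2}) we get $r=1$ and $h=2$.
This is impossible, because the endpoints of $J$ have the denominators $a,b\ge3$.

So $h=2k+1$ and $r=k+1$.
Then $J_0$ contains no multiple of $1/k$, which requires $k/(2k+1)<1/k$, or $k\le2$.
The case $k=2$ is excluded, because every interval $[j/5,(j+2)/5]$ contains a
multiple of $\frac12$.
We are left with $k=1$, $h=3$, $r=2$ and $F_0\simeq E_2$.
After an integer shift,
\begin{equation}
J_0=\left[\frac13,\frac23\right],\qquad x(f)=\frac12,\qquad
J=\left[\frac pb,\,1-\frac qa\right],
\end{equation}
with integers $p,q\ge1$, since $J$ contains no integer.
From (\ref{eq:ranks}) we find $n_1=a-2q$ and $n_3=b-2p$, so that
\begin{equation}
\dim{\cal Z}=a+b-2p-2q-1 .
\end{equation}

The objects $Q_\pm$ are stable by (\ref{eq:height}), and their charges and
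phases do not depend on $\xi$.
Each determines the other through $[Q_+]=[Q_-]+[E_2]$.
For the three arrows in (\ref{eq:factor}), $\chi$ takes the nonnegative values
\begin{equation}
b-3p,\qquad3,\qquad a-3q .
\end{equation}
There are three possibilities.

First, let $b>3p$ and $a>3q$.
The pair $(Q_+,Q_-)$ depends on one parameter.
Counting the three arrows up to scale, the directions $[\xi]$ form a set of
dimension at most
\begin{equation}
1+(b-3p-1)+2+(a-3q-1)=\dim{\cal Z}+2-p-q .
\end{equation}
If $p=q=1$, then $a,b\ge4$ and $|J|\ge\frac12$.
This contradicts (\ref{eq:red1}) and (\ref{eq:red2}), since $J$ contains no integer.
So the dimension is less than $\dim{\cal Z}$.

Second, let exactly one of $b-3p$ and $a-3q$ vanish.
The two cases are symmetric, so take $a=3q$, which means $a=3$ and $q=1$.
The nonzero map $Q_-\to E_1[1]$ joins stable objects of equal phase, so it is
an isomorphism.
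Hence both $Q_\pm$ are fixed.
The directions $[\xi]$ lie in the closure of the image of a rational map from
$\bP^{b-3p-1}\times\bP^2$.
This is an irreducible unirational variety, of dimension at most
$b-3p+1\le b-2p=\dim{\cal Z}$.

Third, let both vanish.
Then $(a,b,c)=(3,3,3)$, $Q_+\simeq E_3$ and $Q_-\simeq E_1[1]$.
This gives $[E_3]=[E_2]-[E_1]$, which is the excluded case $D=0$, $\zeta=0$.

\end{document}
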